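\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, left=1.3in, right=1.3in, top=1.4in, bottom=1.3in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\vspace{-3em}Ball's cube slicing inequality in normed spaces and\\ Kwapie\'n's principle for log-concave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

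\begin{document}

\maketitle

\begin{abstract}
We show that the sharp negative moment inequality which extends Ball's cube slicing theorem holds with the same constant in every normed space, for all exponents at which Ball's direction is extremal. For an arbitrary centred log-concave vector, we prove that the best constant comparing any positive moment of a norm with a negative moment of order close to the critical one is determined by linear functionals.
\end{abstract}

\section{Introduction}

The two best known sharp inequalities with the extremiser $(1,1,0,\dots,0)$ are Szarek's $L_1-L_2$ Khinchin inequality for random signs \cite{Sz} and Ball's bound $\sqrt2$ for hyperplane sections of the unit cube \cite{Ball}. They can now be proved by one and the same method (see Tang and Tkocz \cite{TT}), but there is a notable difference between them. Lata\l a and Oleszkiewicz \cite{LO} showed that Szarek's inequality remains true, with no loss in the constant, when the coefficients are vectors in any normed space. To the best of our knowledge, nothing of this kind has been known for Ball's inequality.

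Kwapie\'n conjectured that for random signs the best constants in moment comparison never get worse when scalars are replaced by vectors (see \cite{KLO, LO} for the classical partial results). The same question can be asked for any random vector $Z$. For a random variable $Y$ and $r \neq 0$, put $\|Y\|_r = (\E|Y|^r)^{1/r}$. We say that \emph{Kwapie\'n's principle} holds for $Z$ and exponents $r<q$ if every nonzero seminorm $N$ satisfies
\begin{equation}\label{eq:principle}
\frac{\|N(Z)\|_q}{\|N(Z)\|_r} \leq \sup_{\theta \neq 0}\frac{\|\scal{Z}{\theta}\|_q}{\|\scal{Z}{\theta}\|_r}.
\end{equation}
For Gaussian vectors this is a consequence of the S-inequality \cite{LO-S}.

Volumes of sections correspond to the limit $r \to -1$. This is the viewpoint of Chasapis, K\"onig and Tkocz \cite{CKT}, whose work is our starting point. Let $U_1, U_2, \dots$ be independent and uniform on $[-1,1]$. They proved that for $p \in (0,1)$ and unit vectors $a \in \R^n$,
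\begin{equation}\label{eq:CKT}
\E\Big|\sum_{k=1}^n a_kU_k\Big|^{-p} \leq C_p = \max\left\{\frac{2^{1-p/2}}{(1-p)(2-p)},\ \frac{(3/2)^{p/2}}{\sqrt\pi}\,\Gamma\Big(\frac{1-p}{2}\Big)\right\}.
\end{equation}
The first term comes from two equal coefficients and is the larger one exactly for $p > p_0 = 0.793\ldots$. The second comes from the Gaussian limit. Multiplying by $1-p$ and letting $p \to 1$ gives Ball's theorem. For further developments see \cite{CGT, CST, MRTT, RTW}.

An averaging argument carries \eqref{eq:CKT} over to Euclidean norms, as explained in \cite{CKT}. It relies on the square of the norm being an average of squares of linear functionals, so it says nothing about other norms. For those, negative moments of log-concave vectors were compared with positive ones by Gu\'edon \cite{Gu}, following Lata\l a \cite{La}, with universal constants which do not depend on the given distribution.

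We prove \eqref{eq:CKT} in all normed spaces for $p \geq 0.79$, which covers the whole phase governed by Ball's direction. We then show that the cube is not special here. Near the critical negative exponent, \eqref{eq:principle} holds for \emph{every} centred log-concave vector and \emph{every} $q>0$, in a range which depends neither on the dimension nor on the distribution. The case $p<0.79$ for the cube and Kwapie\'n's conjecture for random signs are not settled here.

Throughout, $\K$ is $\R$ or $\C$, and $\scal{\cdot}{\cdot}$, $|\cdot|$ are the standard inner product and Euclidean norm on $\K^n$. A seminorm has \emph{rank one} if it is the modulus of a nonzero linear functional.

\section{Results}

We begin with the vector-valued form of Ball's inequality.

\begin{theorem}\label{thm:cube}
Let $p \in [0.79,1)$ and let $C_p$ be as in \eqref{eq:CKT}. For every real normed space and all vectors $v_1,\dots,v_n$ in it, not all zero, we have
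\begin{equation}\label{eq:cube}
\E\Big\|\sum_{k=1}^n U_kv_k\Big\|^{-p} \leq C_p\left(3\,\E\Big\|\sum_{k=1}^n U_kv_k\Big\|^2\right)^{-p/2}.
\end{equation}
The inequality is strict unless the $v_k$ are collinear.
\end{theorem}

\begin{remark}
For scalars, \eqref{eq:cube} is \eqref{eq:CKT}, so the constant is optimal in each nonzero normed space. Consequently, the sum $(U_1+U_2)v$ is extremal among all normed spaces if and only if $p \geq p_0$. In geometric terms, if $p_0 \leq p<1$ and $Q = [-1,1]^n$, $n \geq 2$, then among all symmetric convex sets $K \neq \R^n$ with nonempty interior, the slab $\{|x_1+x_2| \leq 1\}$ maximises
\[
\left(\int_Q \|x\|_K^{-p}\,\dd x\right)^{1/p}\left(\int_Q \|x\|_K^{2}\,\dd x\right)^{1/2}.
\]
\end{remark}

By standard rearrangement arguments, the bound extends to arbitrary independent variables with bounded densities and to arbitrary shifts.

\begin{corollary}\label{cor:densities}
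Let $X_1,\dots,X_n$ be independent real random variables with densities bounded by $\frac12$. With $p$ and $v_k$ as in Theorem \ref{thm:cube}, for every vector $z$ we have
\[
\E\Big\|z+\sum_{k=1}^n X_kv_k\Big\|^{-p} \leq C_p\left(3\,\E\Big\|\sum_{k=1}^n U_kv_k\Big\|^2\right)^{-p/2}.
\]
\end{corollary}

Our second theorem needs no independence. Let $d=1$ if $\K = \R$ and $d=2$ if $\K=\C$. The limit $p \to d$ recovers real or complex hyperplane sections, respectively.

\begin{theorem}\label{thm:lc}
There is an absolute constant $\e_0>0$ with the following property. Let $Z$ be a centred random vector in $\K^n$ with a log-concave density. If $\K = \C$, assume also that $e^{is}Z$ has the same law as $Z$ for every real $s$. Then for all $d-\e_0 \leq p<d$, all $q>0$ and every nonzero seminorm $N$ on $\K^n$,
\begin{equation}\label{eq:lc}
\frac{\|N(Z)\|_q}{\|N(Z)\|_{-p}} \leq \sup_{\theta \neq 0}\frac{\|\scal{Z}{\theta}\|_q}{\|\scal{Z}{\theta}\|_{-p}}.
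\end{equation}
The inequality is strict unless $N$ has rank one.
\end{theorem}

Thus in this range every sharp scalar inequality for a log-concave law holds automatically in all normed spaces.

\begin{remark}
Let $D_k$ be independent and uniform on the unit disc. It follows from the work of Chasapis, Singh and Tkocz \cite{CST} that the best scalar $L_{-p}-L_2$ constant for sums $\sum a_kD_k$ is the Gaussian one when $0<p<2$. Hence, for $2-\e_0 \leq p<2$, in every complex normed space we have the sharp bound
\[
\E\Big\|\sum_k D_kv_k\Big\|^{-p} \leq \Gamma\Big(1-\frac p2\Big)\left(\E\Big\|\sum_k D_kv_k\Big\|^{2}\right)^{-p/2}.
\]
This is the vector-valued form of the polydisc slicing theorem of Oleszkiewicz and Pe\l czy\'nski \cite{OP}.
\end{remark}

\begin{remark}
Log-concavity cannot be dropped. Let $Z$ be standard Gaussian with probability $\frac12$ and uniform on $[-1,1]^n$ otherwise. For fixed $p \in (0,1)$ and $q=2$, the right hand side of \eqref{eq:lc} is bounded in $n$. For the $\ell_\infty$ norm, the left hand side is of order $\sqrt{\log n}$.
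\end{remark}

\section{Proof overview}

Write $N$ as a maximum of moduli of linear functionals, and let $X$ be one of the largest variance. The components of the other functionals orthogonal to $X$ define a seminorm $w$, with $|X| \leq N \leq |X|+w$. Two quantities measure how far $N$ is from rank one: the Lipschitz constant $L$ of $w$, and the norm $\omega = \|w\|_2$. Their ratio can be arbitrarily small in high dimensions.

Passing from $|X|$ to $N$ increases the second moment norm by at most $\omega$. It also removes small values, for one of two reasons. If $L$ is not too small, a second functional forces $\PP(N \leq t)$ to decay like $t^{2d}$ rather than $t^d$. If $L$ is much smaller than $\omega$, then $w$ is concentrated, and $N \geq w/2$ is rarely small. In both cases the range $t \leq c\,\omega^2$ is essentially missing from the distribution of $N$. That range carries a fraction of order $\omega^{2(d-p)}$ of $\E|X|^{-p}$, which outweighs $\omega$ when $p$ is close to $d$. Far from rank one, the same estimates bound the moment of order $-d$, which is infinite for scalars.

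For the cube we use Ball's bounds in codimensions one and two \cite{Ball, Ball2}. We also use the fact that the spectral gap doubles on even functions, an idea taken from \cite{KLO, LO}. For general log-concave vectors, concentration comes from the recently proved Kannan--Lov\'asz--Simonovits conjecture \cite{BKL}, and uniformity in $q$ from the comparison of weak and strong moments \cite{Zh}. Theorem \ref{thm:cube} uses neither of these two results.

\section{Technical lemmas}

The first lemma splits off the leading functional. A seminorm on $\K^n$ can be written as $N(x) = \max_{t \in T}|\scal{x}{t}|$ with $T$ compact. We call it \emph{normalised} if $\max_{t \in T}|t| = 1$. A normalised seminorm is $1$-Lipschitz.

\begin{lemma}\label{lm:split}
Let $N$ be a normalised seminorm which does not have rank one. There are orthonormal vectors $a,b$, a scalar $\alpha$ with $|\alpha| \leq 1$, a number $L \in (0,1]$ and an $L$-Lipschitz seminorm $w$ such that for all $x$,
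\begin{gather}
|\scal{x}{a}| \leq N(x) \leq |\scal{x}{a}|+w(x), \qquad L|\scal{x}{b}| \leq w(x) \leq 2N(x), \label{eq:split1}\\
|\alpha\scal{x}{a}+L\scal{x}{b}| \leq N(x). \label{eq:split2}
\end{gather}
\end{lemma}
\begin{proof}
Choose $a \in T$ with $|a|=1$ and put $t^\perp = t-\scal{t}{a}a$. Define $w(x) = \max_{t \in T}|\scal{x}{t^\perp}|$ and $L = \max_{t \in T}|t^\perp|$. If $L=0$, then $N = |\scal{\cdot}{a}|$, so $L>0$. Since $|\scal{t}{a}| \leq 1$ on $T$, we have $|N(x)-w(x)| \leq |\scal{x}{a}| \leq N(x)$. Finally, take $t \in T$ with $|t^\perp| = L$ and set $b = t^\perp/L$, $\alpha = \scal{a}{t}$.
\end{proof}

The next lemma combines a quadratic small ball estimate with a variance bound. The centre $c$ in its proof is chosen as in Cantelli's inequality.

\begin{lemma}\label{lm:inverse}
Let $0 \leq W \leq Y$ be random variables and let $L,s,m>0$ satisfy $s\sqrt L \leq m^2$. Suppose that $\|W\|_2 = m$, $\Var W \leq s^2$ and $\PP(Y \leq t) \leq t^2/L$ for all $t>0$. Then
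\begin{equation}\label{eq:inv}
\E\,\frac1Y \leq \frac1m\left(1.09+\frac{2s}{\sqrt L}\right) \qquad \text{and} \qquad \int_0^{m/2}\frac{\PP(Y \leq t)}{t^2}\,\dd t \leq \frac{2s}{m\sqrt L}.
\end{equation}
\end{lemma}
\begin{proof}
Put $x = \E W/m \in (0,1]$, $c = m/x$ and $\eta = s\sqrt L/m$, so that $\eta \leq m \leq c$. Let $M = \max\{W,\eta\}$. Then $(1-M/c)^2 \leq (1-W/c)^2$, because $W \leq M \leq c$ whenever $M \neq W$. Hence
\[
\frac1M = \frac2c-\frac{M}{c^2}+\frac{(1-M/c)^2}{M} \leq \frac2c-\frac{W}{c^2}+\frac{(1-W/c)^2}{\eta}.
\]
Since $1/Y \leq (1/Y-1/\eta)_++1/M$, we obtain
\[
\frac1Y \leq \frac2c-\frac{W}{c^2}+\Xi, \qquad \text{where} \quad \Xi = \Big(\frac1Y-\frac1\eta\Big)_++\frac{(1-W/c)^2}{\eta} \geq 0.
\]
We have $\E(1/Y-1/\eta)_+ = \int_0^\eta t^{-2}\PP(Y \leq t)\,\dd t \leq \eta/L$ and $\E(1-W/c)^2 = 1-x^2 \leq s^2/m^2$. Thus $\E\,\Xi \leq 2s/(m\sqrt L)$. The first bound follows from
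\[
\E\Big(\frac2c-\frac{W}{c^2}\Big) = \frac{x(2-x^2)}{m} \leq \frac{1.09}{m}.
\]
The integral in the second bound equals $\E(1/Y-2/m)_+$, and $(1/Y-2/m)_+ \leq \Xi$.
\end{proof}

It is convenient to rescale the cube so that Ball's constants become $1$.

\begin{lemma}\label{lm:cube}
Let $Z$ be uniform on $[-\sqrt2,\sqrt2]^n$.
\begin{enumerate}[(i)]
\item The orthogonal projection of $Z$ onto a $k$-dimensional subspace has density at most $2^{-k}$.
\item For every unit vector $a$ and $0 \leq t \leq 0.9$, we have $\PP(|\scal{Z}{a}| \leq t) \geq t/\sqrt2$.
\item If $f$ is even and $L$-Lipschitz, then $\Var f(Z) \leq (2L/\pi)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The density in (i) is even and log-concave, so it is maximal at the origin. By \cite{Ball, Ball2}, central sections of codimension $k$ of the cube of unit volume have volume at most $2^{k/2}$. The density is therefore at most $2^{k/2}(2\sqrt2)^{-k} = 2^{-k}$.

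Gauss' inequality states that a symmetric unimodal variable $X$ of variance $\sigma^2$ satisfies $\PP(|X| \leq t) \geq t/(\sqrt3\sigma)$ for $t \leq 2\sigma/\sqrt3$. With $\sigma^2 = \frac23$ this gives (ii).

For (iii), expand $f$ in the Neumann eigenfunctions $\prod_k\cos\big(\pi j_k(x_k+\sqrt2)/(2\sqrt2)\big)$, where $j_k \geq 0$ are integers. Such a function has eigenvalue $\frac{\pi^2}{8}\sum j_k^2$ and parity $(-1)^{\sum j_k}$. The even nonconstant ones have $\sum j_k^2 \geq 2$, so $\Var f \leq \frac{4}{\pi^2}\E|\nabla f|^2$.
\end{proof}

All the numerical estimates that depend on $p$ are collected in the following lemma.

\begin{lemma}\label{lm:num}
Let $p \in [0.79,1)$, $\e = 1-p$ and $k_p = \frac{2^\e}{\e(1+\e)}$. For $\delta>0$ let $y = \min\{\frac{\delta}{5},\frac{2\delta^2}{5}\}$. Then
\begin{enumerate}[(i)]
\item $6.75^p<k_p$;
\item $p\,(2^{-1/2}-\e)\,y^\e>\delta$, if $\delta \leq \frac18$;
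\item $(1-p^2y^\e)(1+\delta)^p<\e k_p$, if $\frac18 \leq \delta \leq \frac78$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $6.75^{0.79}<4.53<4.55<k_{0.79}$. Moreover, $\frac{\dd}{\dd p}\log k_p \geq \frac{1}{0.21}-\log2>\log6.75$.

(ii) The left hand side is at least $0.392\cdot0.4^{0.21}\delta^{0.42}>0.32\,\delta^{0.42}$, and $\delta^{0.58} \leq 8^{-0.58}<0.3$.

(iii) The function $\e k_p = 2^\e/(1+\e)$ decreases in $\e \in (0,0.21]$, so it exceeds $0.955$. We claim that the left hand side increases in $\e$. Here $\frac1{160} \leq y \leq \frac7{40}$, so $u = (1-\e)^2y^\e$ is at least $0.79^2\cdot160^{-0.21}>0.21$. Therefore
\[
\frac{\dd}{\dd\e}\log(1-u) \geq u\Big(2+\log\frac1y\Big)>0.21\cdot3.7>\log(1+\delta),
\]
which proves the claim. It remains to check that
\[
1-0.624\,y^{0.21}<0.839-0.303\,\delta<0.955\,(1+\delta)^{-0.79}, \qquad \tfrac18 \leq \delta \leq \tfrac78.
\]
The function on the right is convex and its tangent at $\delta = \frac23$ is $0.8394\ldots-(0.3023\ldots)\delta$, which gives the second inequality. The function on the left is convex in $\delta$, because $y^{0.21}$ is a minimum of two concave functions. So the first inequality only has to be checked at the endpoints, where it follows from $0.786<0.801$ and $0.568<0.573$.
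\end{proof}

\section{Proofs}

When $Z$ is fixed, we write $N$, $w$, $X$ for $N(Z)$, $w(Z)$, $\scal{Z}{a}$, in the notation of Lemma \ref{lm:split}. We also put
\[
F(t) = \PP(N \leq t), \qquad \omega = \|w\|_2,
\]
so that $\E N^{-p} = p\int_0^\infty t^{-p-1}F(t)\,\dd t$ and $F(t) \leq \PP(|X| \leq t)$.

\subsection{Proof of Theorem \ref{thm:cube}}

Let $Z = \sqrt2\,(U_1,\dots,U_n)$, $\sigma = \sqrt{2/3}$ and $N(x) = \|\sum x_kv_k\|$. By homogeneity we may assume that $N$ is normalised. If the $v_k$ are collinear, then $N$ has rank one and \eqref{eq:cube} is \eqref{eq:CKT}. Suppose that they are not, and put
\[
K_p = 2^{-p/2}C_p, \qquad R = \|N\|_2/\sigma, \qquad \delta = \omega/\sigma>0, \qquad \e = 1-p.
\]
Our goal is the inequality
\begin{equation}\label{eq:goal}
\E N^{-p}<K_pR^{-p}.
\end{equation}
By \eqref{eq:split1}, we have $1 \leq R \leq 1+\delta$. By \eqref{eq:CKT} and its sharpness, $K_p = \sup_{|\theta|=1}\E|\scal{Z}{\theta}|^{-p}$, and $K_p \geq k_p$ with $k_p$ from Lemma \ref{lm:num}. Lemma \ref{lm:cube}(i) gives $\PP(|\scal{Z}{\theta}| \leq t) \leq \min\{t,1\}$, so $K_p \leq 1/\e$.

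By \eqref{eq:split1} and \eqref{eq:split2}, on the event $\{N \leq t\}$ the point $(\scal{Z}{a},\scal{Z}{b})$ lies in a parallelogram of area $4t^2/L$. Using Lemma \ref{lm:cube}(i) again, we obtain
\begin{equation}\label{eq:F}
F(t) \leq \min\{t^2/L,\ t,\ 1\}.
\end{equation}
Lemma \ref{lm:cube}(iii) shows that $N$ and $w/2$ have standard deviations at most $2/\pi$ and $L/\pi$, respectively. We can thus apply Lemma \ref{lm:inverse} to $Y=N$ in two ways:
\begin{enumerate}[(A)]
\item with $W=N$, $m = \sigma R$, $s = 2/\pi$; the condition $s\sqrt L \leq m^2$ holds since $2/\pi<2/3$;
\item with $W = w/2$, $m = \omega/2$, $s = L/\pi$, provided that $L \leq 0.6\,\omega^2$; then $s\sqrt L \leq L/\pi \leq m^2$.
\end{enumerate}

\emph{Case 1: $L \geq \frac1{12}$.} By (A),
\[
R\,\E N^{-1} \leq \frac1\sigma\Big(1.09+\frac4\pi\sqrt{12}\Big)<6.75.
\]
Jensen's inequality and Lemma \ref{lm:num}(i) give $\E N^{-p} \leq (\E N^{-1})^p<k_pR^{-p}$, hence \eqref{eq:goal}.

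\emph{Case 2: $L<\frac1{12}$ and $\delta \geq \frac78$.} Now $L \leq 0.6\,\omega^2$, and (B) gives
\[
R\,\E N^{-1} \leq \frac{2(1+\delta)}{\sigma\delta}\Big(1.09+\frac{2}{\pi\sqrt{12}}\Big) \leq \frac{15}{7}\cdot3.13<6.75.
\]
We conclude as in Case 1.

\emph{Case 3: $\delta \leq \frac78$.} Let $y = \min\{\frac\delta5,\frac{2\delta^2}{5}\}$. Note that $y \leq \omega/4$ and $y \leq 0.6\,\omega^2$. We claim that
\begin{equation}\label{eq:admissible}
\int_0^y\frac{F(t)}{t^2}\,\dd t \leq 1.
\end{equation}
If $L>0.6\,\omega^2$, then by \eqref{eq:F} the integral is at most $y/L \leq 1$. Otherwise (B) applies, and the second bound in \eqref{eq:inv} shows that the integral is at most $\frac4\pi\frac{\sqrt L}{\omega} \leq \frac4\pi\sqrt{0.6}<1$. This proves \eqref{eq:admissible}. Since $t^{-p-1} \leq y^\e t^{-2}$ for $t \leq y$, it follows that
\begin{equation}\label{eq:trunc}
\E N^{-p} \leq p\,y^\e+p\int_y^\infty t^{-p-1}\,\PP(|X| \leq t)\,\dd t.
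\end{equation}

Suppose first that $\delta \geq \frac18$. Inserting $\PP(|X| \leq t) \leq \min\{t,1\}$ in \eqref{eq:trunc}, we get
\[
\E N^{-p} \leq p\,y^\e+\frac{p(1-y^\e)}{\e}+1 = \frac{1-p^2y^\e}{\e}.
\]
By Lemma \ref{lm:num}(iii), this is smaller than $k_p(1+\delta)^{-p} \leq K_pR^{-p}$.

Suppose now that $\delta \leq \frac18$. By \eqref{eq:trunc} and Lemma \ref{lm:cube}(ii),
\[
\E N^{-p} \leq p\,y^\e+\E|X|^{-p}-\frac{p}{\sqrt2}\int_0^yt^{-p}\,\dd t \leq K_p-\frac{p\,(2^{-1/2}-\e)\,y^\e}{\e}.
\]
Since $1/\e \geq K_p$, Lemma \ref{lm:num}(ii) shows that this is smaller than $K_p(1-\delta)$. Finally, $1-\delta \leq (1+\delta)^{-1} \leq R^{-p}$, so \eqref{eq:goal} holds in this case too.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:lc}}

In this section $c,C$ are positive absolute constants which may change from line to line. We use the following results about an isotropic log-concave vector $V$ in $\R^k$.
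\begin{enumerate}[(F1)]
\item If $k \leq 4$, the density of $V$ is at most $C$ everywhere and at least $c$ on the ball of radius $c$ centred at the origin \cite[Theorem 5.14]{LV}.
\item For all $k$ and all locally Lipschitz $f \in L^2$, we have $\Var f(V) \leq C\,\E|\nabla f(V)|^2$ \cite[Theorem 1.1]{BKL}.
\item For all $k$, all seminorms $w$ and all $q \geq 1$, we have $\|w(V)\|_q \leq C\big(\E w(V)+\sup_\ell\|\ell(V)\|_q\big)$, where $\ell$ runs over the linear functionals with $|\ell| \leq w$. This was conjectured by Lata\l a and is proved in \cite{Zh}.
\end{enumerate}

Both sides of \eqref{eq:lc} are invariant under invertible $\K$-linear changes of variables. We may therefore assume that $\E|\scal{Z}{\theta}|^2 = |\theta|^2$ for all $\theta$. Then $\sqrt d\,Z$ is isotropic as a vector in $\R^{dn}$; for $\K=\C$ this uses the invariance under rotations. There is nothing to prove in rank one, so let $N$ be normalised and as in Lemma \ref{lm:split}. By \eqref{eq:split1}, $\omega \geq L>0$.

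Let $\e = d-p \leq \frac1{16}$. Denote the right hand side of \eqref{eq:lc} by $S$ and put $\kappa = \sup_{|\theta|=1}\|\scal{Z}{\theta}\|_q$. By (F1), for every unit vector $\theta$,
\begin{equation}\label{eq:1d}
c\,t^d \leq \PP(|\scal{Z}{\theta}| \leq t) \leq C\,t^d,
\end{equation}
the lower bound being valid for $t \leq c$. Consequently,
\begin{equation}\label{eq:scalar}
\frac c\e \leq \E|\scal{Z}{\theta}|^{-p} \leq \frac C\e, \qquad \|\scal{Z}{\theta}\|_q \geq \|\scal{Z}{\theta}\|_{-1/2} \geq c, \qquad S \geq \kappa\Big(\frac c\e\Big)^{1/p}.
\end{equation}

\emph{Step I: positive moments.} We claim that
\begin{equation}\label{eq:pos}
\|N\|_q \leq \|X\|_q+C\kappa\,(\omega+\omega^{1/4}).
\end{equation}
Let $q \geq 1$. Since $w$ is $L$-Lipschitz, (F3) gives $\|w\|_q \leq C(\omega+\kappa L) \leq C\kappa\omega$, and \eqref{eq:pos} follows from \eqref{eq:split1}. If $q<1$ and $\omega \geq 1$, it suffices to use $\|N\|_q \leq \|N\|_2 \leq 2\omega$ and $\kappa \geq c$.

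Now let $q<1$ and $\omega<1$, and put $\gamma = \max\{q,\frac14\}$. For $u \geq 0$ we have $(1+u)^q \leq (1+u^\gamma)^{q/\gamma} \leq 1+4qu^\gamma$. We apply this with $u = w/|X|$. Since $2(\gamma-q) \leq \frac12$, the Cauchy--Schwarz inequality and \eqref{eq:1d} give
\[
\E N^q \leq \E|X|^q+4q\,(\E w^{2\gamma})^{1/2}\big(\E|X|^{-2(\gamma-q)}\big)^{1/2} \leq \E|X|^q\,(1+Cq\,\omega^{1/4}).
\]
Thus $\|N\|_q \leq \|X\|_q\exp(C\omega^{1/4})$, which implies \eqref{eq:pos}.

\emph{Step II: small balls.} On the event $\{N \leq t\}$ we have $|\scal{Z}{a}| \leq t$ and, by \eqref{eq:split1}, $|\scal{Z}{b}| \leq 2t/L$. Applying (F1) in dimension $2d$, we get
\begin{equation}\label{eq:2d}
F(t) \leq C\,t^{2d}L^{-d}, \qquad t>0.
\end{equation}
We apply (F2) to $w$ and then to $(w-\E w)^2$. This gives $\Var w \leq C_1L^2$ with an absolute constant $C_1$, and $\E(w-\E w)^4 \leq CL^4$. If $C_1L^2 \leq \frac7{16}\omega^2$, then $\E w \geq \frac34\omega$, and Markov's inequality yields
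\begin{equation}\label{eq:conc}
F(t) \leq \PP(w \leq \omega/2) \leq C\,L^4\omega^{-4}, \qquad t \leq \omega/4.
\end{equation}
In the opposite case $L/\omega \geq c$, so \eqref{eq:conc} holds trivially.

Let $I(y) = \int_0^yt^{-d-1}F(t)\,\dd t$. For $A,B>0$ we have $\int_0^\infty t^{-d-1}\min\{At^{2d},B\}\,\dd t = \frac2d\sqrt{AB}$. Hence \eqref{eq:2d} and \eqref{eq:conc} give
\begin{equation}\label{eq:I1}
I(\omega/4) \leq C\,L^{2-d/2}\omega^{-2} \leq C\,L\,\omega^{-2}.
\end{equation}
It follows that
\begin{equation}\label{eq:I2}
I(\omega^2) \leq C \qquad \text{whenever } \omega \leq \tfrac14.
\end{equation}
Indeed, this is a consequence of \eqref{eq:I1} if $L \leq \omega^2$, and of \eqref{eq:2d} if $L>\omega^2$.

\emph{Step III: near rank one.} Suppose that $\omega$ is at most a small absolute constant, and let $y = \omega^2$. By \eqref{eq:I2} and \eqref{eq:1d},
\[
\E N^{-p} \leq p\,y^\e I(y)+\E|X|^{-p}-p\int_0^yt^{-p-1}\PP(|X| \leq t)\,\dd t \leq \E|X|^{-p}-p\,y^\e\Big(\frac c\e-C\Big).
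\]
If $\e$ is below a suitable absolute constant, then by \eqref{eq:scalar} the right hand side is at most $(1-c\,\omega^{2\e})\,\E|X|^{-p}$. Since $2\e \leq \frac18$ and $p \leq 2$, we obtain
\[
\frac{1}{\|N\|_{-p}} \leq \frac{1-c\,\omega^{1/8}}{\|X\|_{-p}}.
\]
Moreover, $\|X\|_q/\|X\|_{-p} \leq S$ by definition, and $\kappa/\|X\|_{-p} \leq CS$ by \eqref{eq:scalar}. Combining this with \eqref{eq:pos}, we get
\[
\frac{\|N\|_q}{\|N\|_{-p}} \leq S\,(1+C\omega^{1/4})(1-c\,\omega^{1/8}).
\]
This is smaller than $S$ for $0<\omega \leq \omega_0$, where $\omega_0$ is an absolute constant which does not depend on $\e$.

\emph{Step IV: far from rank one.} Let $\omega>\omega_0$. By \eqref{eq:I1},
\[
\E N^{-d} \leq (4/\omega)^d+d\,I(\omega/4) \leq C\,(\omega^{-d}+\omega^{-2}) \leq C\,\omega^{-d}.
\]
Hence $\|N\|_{-p} \geq \|N\|_{-d} \geq c\,\omega$, while \eqref{eq:pos} gives $\|N\|_q \leq C\kappa\omega$. The left hand side of \eqref{eq:lc} is therefore at most $C\kappa$. By the last bound in \eqref{eq:scalar}, this is smaller than $S$ once $\e$ is below a suitable absolute constant.
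\hfill$\square$

\begin{remark}
Fact (F3) serves only to make $\e_0$ independent of $q$. For $q \leq 2$ it can be replaced by $\|w\|_q \leq \omega$, and for any fixed $q$ by Borell's lemma.
\end{remark}

\subsection{Proof of Corollary \ref{cor:densities}}

The reduction to uniform variables is well known (see Paouris and Pivovarov \cite{PP}), and we recall it briefly. In view of Theorem \ref{thm:cube}, it is enough to show that for all $t>0$,
\[
\PP\Big(\Big\|z+\sum X_kv_k\Big\| \leq t\Big) \leq \PP\Big(\Big\|\sum U_kv_k\Big\| \leq t\Big).
\]
Let $(\varphi_j)$ be a dense sequence in the dual unit ball of the span of $z,v_1,\dots,v_n$. The event on the left is the intersection of the events $\{|\varphi_j(z)+\sum X_k\varphi_j(v_k)| \leq t\}$. Apply the rearrangement inequality of Brascamp, Lieb and Luttinger \cite{BLL} to finitely many of them and pass to the limit. It follows that the probability does not decrease when $z$ is replaced by $0$ and each density $f_k$ by its symmetric decreasing rearrangement $f_k^*$.

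Each $f_k^*$ is a mixture of uniform densities on symmetric intervals. By Pr\'ekopa's theorem, the conditional probability given $X_k=x$ is then a mixture of even log-concave functions of $x$, so it is nonincreasing in $|x|$. Since $f_k^* \leq \frac12$, replacing $f_k^*$ by the uniform density on $[-1,1]$ does not decrease the probability. We do this for $k=1,\dots,n$ in turn.
\hfill$\square$

\section{Conclusion}

Ball's inequality, like Szarek's, holds in every normed space at no cost in the constant, throughout the range in which two equal summands are extremal. Near the slicing exponent, the same passage from scalars to vectors is valid for all centred log-concave laws.

Our results fall short of the full principle \eqref{eq:principle} in two respects. First, we expect \eqref{eq:cube} to hold for all $p \in (0,1)$, but we have not proved it for $p<0.79$. As $p \to 0$, the gain from the missing small values becomes comparable with the increase of the second moment, and a finer description of the joint law of $X$ and $w$ seems necessary. Second, the constant $\e_0$ in Theorem \ref{thm:lc} is not explicit. We do not know whether \eqref{eq:principle} holds for all symmetric log-concave vectors and all $-1<r<q$. This would be the exact form of the comparison between weak and strong moments.

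\end{document}
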